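\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Pat}{P\u{a}tra\c{s}cu}
\newcommand{\Dvo}{Dvo\v{r}\'{a}k}

\title{Guessing the Advice:\\ A Counting Proof of the Semi-Adaptive Multiphase Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\Pat's Multiphase problem asks a data structure to store $k$ subsets of $[n]$, then to absorb one more set $T$, and finally to report whether a requested stored set misses $T$. Ko and Weinstein proved that \emph{semi-adaptive} data structures with word size $w$ need either $\Omega(k/w)$ total update time or $\Omega(\sqrt n/w)$ query time. The heart of their result is an $\Omega(\sqrt n)$ lower bound for a 4-party Number-On-Forehead game in which one player, Bob, receives $o(k)$ bits of advice.

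We prove both results by counting. Bob discards his advice and uses a random string that would have answered all earlier queries correctly. By the halving argument of online learning, this seldom hurts him. What remains is an ordinary protocol with exact rectangles, and if it is cheap then the stored sets have an impossibly short description. The proof uses no information theory and no previous lower bound for set disjointness. For all $n$ and $k$, it shows that $\sqrt n/51-2$ bits of communication are necessary whenever the advice has at most $k/64$ bits.
\end{abstract}

\section{Introduction}

The cell-probe model \cite{Yao81} charges a data structure for each $w$-bit memory cell it touches, and for nothing else. No polynomial lower bound on operation time is known for an explicit dynamic problem in this model. \Pat~\cite{Pat10} identified one problem whose hardness would yield many such bounds, the \emph{Multiphase problem}:
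\begin{itemize}
\item \textbf{Phase I.} Sets $\vec S=S_1,\dots,S_k\subseteq[n]$ arrive and are stored.
\item \textbf{Phase II.} A set $T\subseteq[n]$ arrives, and the memory is modified using at most $nt_u$ probes.
\item \textbf{Phase III.} Given $i\in[k]$, the data structure has $t_q$ probes to decide whether $S_i\cap T=\emptyset$.
\end{itemize}
His conjecture that $\max\{t_u,t_q\}\ge n^{\Omega(1)}$ for a suitable $k=\mathrm{poly}(n)$ is still open; see \cite{Ko26b} for its status. To attack it, he introduced a Number-On-Forehead (NOF) game. Charlie, who sees $\vec S$ and $T$ but not $i$, gives Bob an advice string $U$. Then Alice, holding $(\vec S,i)$, and Bob, holding $(T,U,i)$, talk until they know whether $S_i\cap T=\emptyset$. Advice is powerful here: Chattopadhyay, Edmonds, Ellen and Pitassi \cite{CEEP16} solved the game with $O(\sqrt n\log k)$ bits in total.

Ko and Weinstein \cite{KW20} proved a polynomial lower bound for \emph{restricted} protocols. In these, Alice speaks first, and after her opening message she forgets every set other than $S_i$. Equivalently, the opening message is broadcast by a fourth player, Megan, who sees $(\vec S,i)$, while Alice sees only $(S_i,i)$. The purpose of this paper is to give an elementary proof of their theorem.

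\begin{theorem}[{\cite[Theorem 1.2]{KW20}, informal}]\label{thm:nof-informal}
A 4-party protocol for the Multiphase game that uses $o(k)$ bits of advice must communicate $\Omega(\sqrt n)$ bits on some index $i$.
\end{theorem}

The original statement assumes $k=\omega(n)$. Our version, Theorem~\ref{thm:nof}, does not need this assumption.

\paragraph{Consequences for dynamic data structures.}
The 4-party game models query algorithms that look at the old memory first and at the modified cells afterwards.

\begin{definition}[Semi-adaptive data structures \cite{KW20}]\label{def:semi}
Let $\Delta$ be the set of cells written in Phase II. A data structure is \emph{semi-adaptive} if, on query $i$, it is handed $S_i$ at no cost and then works in two layers. In the first layer it adaptively probes the memory as Phase I left it. In the second it adaptively probes $\Delta$, where a probe returns the new content of the cell, or $\bot$ if the cell is not in $\Delta$. The query time $t_q$ bounds the probes of both layers together. Phases I and II may be fully adaptive.
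\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{KW20}}]\label{thm:ds-informal}
Every semi-adaptive data structure for the Multiphase problem has $nt_u=\Omega(k/w)$ or $t_q=\Omega(\sqrt n/w)$.
\end{theorem}

As in \cite{KW20}, both theorems concern deterministic, error-free algorithms. Appendix~\ref{sec:random} extends the communication bound to bounded-error randomized protocols.

\paragraph{Comparison with earlier proofs.}
The proof in \cite{KW20} has three stages. It first builds, from a random sample of indices, a random variable that reveals little about $S_i$ and $T$ and leaves them \emph{almost} independent. A direct-sum argument then reduces to the two-bit AND function. Finally, a robust cut-and-paste lemma copes with the remaining dependence.

The closest later work is by \Dvo\ and Loff \cite{DL20}. They take the first stage \cite[Lemma 4.1]{KW20} as a black box, extract a large, nearly monochromatic rectangle from the almost independent inputs, and invoke the corruption bound of Babai, Frankl and Simon \cite{BFS86}. Their theorem also covers randomized data structures and functions other than disjointness. Ko \cite{Ko25,Ko26a,Ko26b} has developed the information-theoretic framework further, for protocols with very small advantage and for a 2.5-round game. The last of these papers treats disjointness through one-sided corruption.

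All of these arguments must measure and control the dependence that the advice creates. In ours there is no such dependence, because Bob's substitute for the advice is chosen without looking at the current set. This removes the sampling of indices, the mutual information estimates, the direct sum and the passage from approximate to exact rectangles. The rectangle estimate that we need is short enough to prove in full.

Several ingredients are borrowed. Going through the indices in order, with the earlier sets and Megan's earlier messages treated as known, follows \cite{KW20}, as does the reduction from data structures, which originates in \cite{Pat10}. Lemma~\ref{lem:guess} is the randomized form of the halving algorithm \cite{BF72,Lit88,LW94}. Aaronson \cite{Aar05} used a related idea, refining a guess for a message on the inputs where the guess fails, to simulate one-way quantum protocols. Lemmas~\ref{lem:rare} and~\ref{lem:leaf} amount to a version of the bound of \cite{BFS86}, arranged one element at a time in the spirit of Kleitman and Winston \cite{KlW82}. What we believe to be new is the use of a mistake bound to eliminate Charlie, and the single encoding that then handles Megan and disjointness together.

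\section{Technical Overview}

Suppose that the players exchange fewer than $m$ bits. We let each $S_i$ be a list of $m$ elements, and we let $T$ be a random set of density $1/(2m)$. The proof has two steps.

\medskip\noindent$\bullet$ \textbf{Bob guesses the advice.}
Fix $\vec S$ and $T$, and imagine the queries $1,\dots,k$ being asked in turn. On query $i$, Bob uses a uniformly random advice string among those that give the right answers to queries $1,\dots,i-1$. If his guess fails with probability $\eps$, then an $\eps$ fraction of the candidates is eliminated. There are $2^u$ candidates at the start, where $u$ is the advice length, and Charlie's string is never eliminated. So Bob expects at most $u$ failures in all. The distribution of his guess can be computed from $T$, the earlier sets and Megan's earlier messages.

\medskip\noindent$\bullet$ \textbf{An accurate query compresses its set.}
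If query $i$ seldom fails, then some likely transcript says ``disjoint'' and is usually right. Given this transcript, many entries of $S_i$ must be unusually unlikely to belong to $T$. But an event of probability at least $2^{-m}$ can make only $O(m^2)$ elements unusually unlikely. Hence writing down one transcript per query, at a cost of less than one bit per entry, lets us name a quarter of all $km$ entries from lists of size $O(m^2)$. Since $\vec S$ is arbitrary, this forces $n=O(m^2)$.

\section{Preliminaries}

\subsection{The 4-party NOF Model}\label{sec:model}

A protocol with $u$ bits of advice and communication $C$ consists of Charlie's function $U(\vec S,T)\in\{0,1\}^u$ and, for each $i\in[k]$, a binary tree of depth at most $C$. Each leaf is labelled ``disjoint'' or ``intersecting''. Each inner node belongs to Megan, Alice or Bob, and on every path Megan's nodes come first. The owner of a node picks a child as a function of his or her input, which is $\vec S$ for Megan, $S_i$ for Alice, and $(T,U)$ for Bob. The protocol \emph{solves the Multiphase game} if, for all $\vec S$, $T$ and $i$, the leaf reached with $U=U(\vec S,T)$ has the correct label. The other usual conventions, such as messages of variable length or an answer known to one player only, affect $u$ and $C$ by at most constant factors and additive constants.

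We will run the trees on advice strings that Charlie would not have sent. The players' functions are therefore taken to be defined on all inputs, with unspecified values filled in arbitrarily.

\subsection{Transcripts and Rectangles}

Let $M_i=M_i(\vec S)$ denote Megan's message in the $i$-th tree. Every leaf determines Megan's message, which is a prefix of the path to it. For a leaf $\tau$, let $R_\tau$ be the set of pairs $(T,U)$ on which Bob, at each of his nodes on the path to $\tau$, picks the child leading to $\tau$. This set is defined without reference to $\vec S$. We use two properties of the model.

\begin{fact}\label{fact:model}
Consider the $i$-th tree.
\begin{enumerate}
\item[(a)] The leaf reached is a function of $M_i$, $S_i$ and $(T,U)$.
\item[(b)] Fix $\vec S$. If a leaf $\tau$ is reached on some pair $(T,U)$, then it is reached on exactly the pairs in $R_\tau$.
\end{enumerate}
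\end{fact}

\begin{proof}
After $M_i$ only Alice and Bob move, which gives (a). For (b), Megan and Alice follow the path to $\tau$ on one pair $(T,U)$, and their choices at the nodes of this path do not depend on the pair. So $\tau$ is reached precisely when Bob follows the path too.
\end{proof}

\section{The Lower Bound for 4-party Protocols}\label{sec:lb}

\paragraph{Notation.}
Fix a protocol that solves the Multiphase game with $u$ bits of advice and communication $C$. Put
\[
m:=C+2,\qquad p:=\frac1{2m}.
\]

\paragraph{Hard inputs.}
An array $s=(s_{i,j})\in[n]^{k\times m}$ specifies the sets $S_i=\{s_{i,1},\dots,s_{i,m}\}$; repeated entries are allowed. The set $T$ contains each element of $[n]$ independently with probability $p$. By a union bound, each $S_i$ is disjoint from $T$ with probability at least $1-pm=1/2$. Until Section~\ref{sec:main}, the array $s$ is fixed and arbitrary.

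\subsection{Guessing the Advice}

For $1\le i\le k+1$, let $\cU_i(T)$ be the set of all $U\in\{0,1\}^u$ such that, for every $h<i$, the $h$-th tree run on $\vec S$ and $(T,U)$ correctly reports whether $S_h\cap T=\emptyset$. This set is nonempty, since it contains $U(\vec S,T)$. Let $\bP_i$ be the following distribution on pairs $(T,U)$: draw $T$ as above, and then draw $U$ uniformly from $\cU_i(T)$. Let $\eps_i$ be the probability under $\bP_i$ that the $i$-th tree gives the wrong answer.

\begin{lemma}\label{lem:guess}
The distribution $\bP_i$ is determined by $(M_h,S_h)_{h<i}$. Moreover, $\sum_{i=1}^k\eps_i\le u$.
\end{lemma}

\begin{proof}
The first assertion follows from Fact~\ref{fact:model}(a). Conditioned on $T$, the error probability of the $i$-th tree is $\eps_i(T)=1-|\cU_{i+1}(T)|/|\cU_i(T)|$. As $1-x\le2^{-x}$ for $x\ge0$,
\[
1\;\le\;|\cU_{k+1}(T)|\;=\;2^u\prod_{i=1}^k\bigl(1-\eps_i(T)\bigr)\;\le\;2^{\,u-\sum_i\eps_i(T)}.
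\]
Thus $\sum_i\eps_i(T)\le u$ for every $T$. Now average over $T$.
\end{proof}

\subsection{A Likely Event Has Few Rare Elements}

For an event $E$ with $\bP_i[E]>0$, its list of \emph{rare} elements is
\[
L_i(E):=\bigl\{x\in[n]\;:\;\bP_i[x\in T\mid E]\le p/2\bigr\}.
\]

\begin{lemma}\label{lem:rare}
If $\bP_i[E]\ge2^{-m}$, then $|L_i(E)|\le10m^2$.
\end{lemma}

\begin{proof}
Write $L=L_i(E)$ and $X=|T\cap L|$, so that $\E[X\mid E]\le p|L|/2$. Without conditioning, the elements belong to $T$ independently. Together with Jensen's inequality, this gives
\[
e^{-p|L|/2}\;\ge\;(1-p/2)^{|L|}\;=\;\E\bigl[2^{-X}\bigr]\;\ge\;\bP_i[E]\cdot\E\bigl[2^{-X}\bigm|E\bigr]\;\ge\;2^{-m}\,2^{-p|L|/2}.
\]
Hence $(e/2)^{p|L|/2}\le2^m$. Since $\log_2(e/2)>2/5$, we get $|L|\le5m/p=10m^2$.
\end{proof}

\subsection{An Accurate Query Has Many Rare Entries}

For a leaf $\tau$ of the $i$-th tree and $j\in[m]$, define the event
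\[
E_{i,j}(\tau):=\bigl\{(T,U)\in R_\tau\;:\;s_{i,1},\dots,s_{i,j-1}\notin T\bigr\}.
\]

\begin{lemma}\label{lem:leaf}
If $\eps_i\le1/32$, then the $i$-th tree has a leaf $\tau$ extending $M_i$ such that $\bP_i[E_{i,j}(\tau)]\ge2^{-m}$ for all $j\in[m]$, and $s_{i,j}\in L_i(E_{i,j}(\tau))$ for at least $m/2$ values of $j$.
\end{lemma}

\begin{proof}
Let $D$ be the event that $S_i\cap T=\emptyset$, and let $A$ be the event that the $i$-th tree answers ``disjoint''. Since $\eps_i=\bP_i[D\setminus A]+\bP_i[A\setminus D]$,
\[
\bP_i[A\cap D]-8\,\bP_i[A\setminus D]\;\ge\;\bP_i[D]-8\eps_i\;\ge\;\tfrac14 .
\]
By Fact~\ref{fact:model}(b), $A$ is a disjoint union of at most $2^C$ events $R_\tau$, with each $\tau$ extending $M_i$. One of them therefore satisfies
\begin{equation}\label{eq:leaf}
\bP_i[R_\tau\cap D]-8\,\bP_i[R_\tau\setminus D]\;\ge\;2^{-C}/4\;=\;2^{-m}.
\end{equation}
Put $q=\bP_i[R_\tau\cap D]$ and $E_j=E_{i,j}(\tau)$. Each $E_j$ contains $R_\tau\cap D$, so $\bP_i[E_j]\ge q\ge2^{-m}$. Now split $R_\tau\setminus D$ according to the first $j$ with $s_{i,j}\in T$. By \eqref{eq:leaf},
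\[
\frac q8\;\ge\;\bP_i[R_\tau\setminus D]\;=\;\sum_{j=1}^m\bP_i[E_j]\cdot\bP_i[s_{i,j}\in T\mid E_j].
\]
Every $j$ with $s_{i,j}\notin L_i(E_j)$ contributes more than $qp/2=q/(4m)$ to this sum, so there are at most $m/2$ such $j$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:main}

\begin{theorem}[Theorem~\ref{thm:nof-informal}, formal]\label{thm:nof}
Let $n,k\ge1$. If a 4-party protocol solves the Multiphase game with $u\le k/64$ bits of advice and communication $C$, then $C\ge\sqrt n/51-2$.
\end{theorem}

\begin{proof}
We show that $n\le2560m^2$, which suffices because $2560<51^2$. We may assume that $n\ge10m^2$.

\emph{Encoding.} Take any array $s\in[n]^{k\times m}$. By Lemma~\ref{lem:guess}, $\sum_i\eps_i\le k/64$, so at least $k/2$ indices have $\eps_i\le1/32$. For each of them, let $\tau_i$ be the leaf given by Lemma~\ref{lem:leaf}, and mark the positions $(i,j)$ with $s_{i,j}\in L_i(E_{i,j}(\tau_i))$. For every other index, let $\tau_i$ be any leaf extending $M_i$, and mark nothing. At least $km/4$ positions are marked. The code of $s$ consists of:
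\begin{enumerate}
\item the leaves $\tau_1,\dots,\tau_k$;
\item the set of marked positions;
\item for each unmarked position, the entry $s_{i,j}\in[n]$;
\item for each marked position, the rank of $s_{i,j}$ in $L_i(E_{i,j}(\tau_i))$, which is at most $10m^2$ by Lemma~\ref{lem:rare}.
\end{enumerate}

\emph{Decoding.} The leaves reveal $M_1,\dots,M_k$. We recover the entries row by row, from left to right. On reaching a marked position $(i,j)$, we know $S_1,\dots,S_{i-1}$, and hence $\bP_i$ by Lemma~\ref{lem:guess}. We also know $\tau_i$ and $s_{i,1},\dots,s_{i,j-1}$, and hence the event $E_{i,j}(\tau_i)$. So we can compute the list $L_i(E_{i,j}(\tau_i))$ and look up $s_{i,j}$. Distinct arrays thus have distinct codes.

\emph{Counting.} Item 1 has at most $2^{kC}$ values and item 2 has at most $2^{km}$. Given these, items 3 and 4 together have at most $n^{km}(10m^2/n)^{km/4}$ values. There are $n^{km}$ arrays, so
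\begin{equation}\label{eq:count}
1\;\le\;2^{kC}\,2^{km}\Bigl(\frac{10m^2}{n}\Bigr)^{km/4}\;\le\;\Bigl(\frac{2560\,m^2}{n}\Bigr)^{km/4}.
\end{equation}
Therefore $n\le2560m^2$.
\end{proof}

\subsection{The Lower Bound for Semi-Adaptive Data Structures}

For completeness we include the reduction of \cite{Pat10,KW20}. As usual, a cell address fits in one word.

\begin{theorem}[Theorem~\ref{thm:ds-informal}, formal]\label{thm:ds}
Every semi-adaptive data structure for the Multiphase problem satisfies
\[
2w\,nt_u+1>k/64\qquad\text{or}\qquad(3w+1)\,t_q+3\ge\sqrt n/51 .
\]
\end{theorem}

\begin{proof}
Charlie runs Phases I and II and gives Bob the addresses and new contents of the cells in $\Delta$. This is a list of at most $nt_u$ pairs of words, so $u=2w\,nt_u+1$ bits suffice. Megan runs Phase I and the first layer of query $i$. She broadcasts the contents of the cells read, padded to $t_q$ words. From this message and $S_i$, Alice replays the first layer. She then runs the second layer in $t_q$ exchanges, using dummy exchanges if it ends early. In each, she sends a $w$-bit address, and Bob returns the content or $\bot$ in $w+1$ bits. Finally Alice announces the answer. This protocol solves the Multiphase game with $C=(3w+1)t_q+1$, and Theorem~\ref{thm:nof} applies.
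\end{proof}

\section{Discussion}

\paragraph{Where the restriction is used.}
The proof relies on Alice's limited view only through Fact~\ref{fact:model}(a), which yields the first assertion of Lemma~\ref{lem:guess}. To test a candidate advice string on an earlier query $h$, the decoder must know how Alice would respond to messages that the real Bob may never send. In the 4-party game, $M_h$ and $S_h$ supply all these responses. In \Pat's unrestricted game, they may depend on sets that have not yet been decoded. The same obstacle arises for fully adaptive queries, and it suggests a question.
\begin{quote}
Can the candidate advice strings of a fully adaptive data structure be tested on earlier queries while revealing little about the later sets?
\end{quote}

\paragraph{Scope.}
We have not revisited the secondary results of \cite{KW20}. These are the consequences of the unrestricted game for circuit lower bounds, and a variant, sketched in their appendix, in which Charlie also sends Megan a short message. In that variant $M_i$ depends on $T$, so our argument does not apply as written.

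\appendix

\section{Randomized Protocols}\label{sec:random}

\Dvo\ and Loff \cite{DL20} extended the lower bound to the randomized setting. In our proof, this only requires replacing halving by the weighted majority rule of \cite{LW94}. Nothing above depends on this appendix.

\begin{theorem}
There is a constant $c>0$ with the following property. Suppose that a 4-party protocol with public coins answers correctly with probability at least $2/3$ on every $(\vec S,T,i)$, and has $u\le ck$. Then $C\ge c\sqrt n-2$.
\end{theorem}

\begin{proof}
Take the majority of a constant number of independent runs, with Megan sending all her messages first. This reduces the error to $1/512$ and multiplies $u$ and $C$ by a constant. So it suffices to prove $n\le2560m^2$ for protocols with error at most $1/512$ and $u\le k/256$. We use the notation of Section~\ref{sec:lb}, and again assume $n\ge10m^2$.

Let $b(s,T)$ be the number of indices answered wrongly under Charlie's advice. Fix the coins so that $\E\,b(s,T)\le k/512$, where $s$ is a uniformly random array. By Markov's inequality, at least half of the arrays satisfy $\E_T\,b(s,T)\le k/256$. Fix such an array.

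Given $T$, assign to each string $U$ the weight $2^{-r}$, where $r$ is the number of indices $h<i$ on which it leads to a wrong answer. Let $W_i(T)$ be the total weight. Redefine $\bP_i$ to draw $U$ with probability proportional to its weight, and define $\eps_i(T)$ and $\eps_i$ accordingly. This distribution is still determined by $(M_h,S_h)_{h<i}$. We have $W_1(T)=2^u$ and $W_{i+1}(T)=W_i(T)(1-\eps_i(T)/2)$, so the final weight of Charlie's string satisfies
\[
2^{-b(s,T)}\;\le\;W_{k+1}(T)\;\le\;2^{\,u-\frac12\sum_i\eps_i(T)}.
\]
Taking logarithms and averaging over $T$ gives $\sum_i\eps_i\le2\bigl(u+\E_T\,b(s,T)\bigr)\le k/64$.

The proofs of Lemmas~\ref{lem:rare} and~\ref{lem:leaf} use nothing about $\bP_i$ beyond the distribution of $T$, so they remain valid. The encoding of Section~\ref{sec:main} therefore applies to at least half of all arrays. This multiplies the middle term of \eqref{eq:count} by $2$. The second inequality there still holds, because $2\cdot2^{kC}\le2^{km}$.
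\end{proof}

\end{document}
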